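\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Sh}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\Fr}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\kg}{\mathcal K_{\mathcal G}}
\newcommand{\hkg}{\widehat{\mathcal K}_{\mathcal G}}
\newcommand{\EG}{\mathrm E^{\mathcal G}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\hT}{\widehat T}
\newcommand{\Toe}{\mathcal T_0}
\DeclareMathOperator{\Hom}{Hom}
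\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Equivariant $E$-theory of groupoids and dualizable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the stable $\infty$-category of equivariant $E$-theory is dualizable for every second countable, locally compact Hausdorff groupoid with a Haar system, and hence for every second countable locally compact group. This was known for countable discrete groups by Bunke--D\"unzinger (\cite{BD}) and for spaces by Bunke (\cite{Bun}). We also extend Blackadar's shape systems to groupoid actions, and compute the morphism groups by a Milnor sequence of homotopy classes of equivariant $*$-homomorphisms.
\end{abstract}

\tableofcontents

\section{Introduction}

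This article is concerned with the dualizability of equivariant $E$-theory. There are two reasons to ask for it. The first is categorical: the dualizable (equivalently, compactly assembled) stable $\infty$-categories are those to which Efimov extended localizing invariants \cite{Efi}, and they serve as coefficients in the recent sheaf-theoretic approach to noncommutative geometry; see \cite{MN}. The second is analytic: for $E$-theory, dualizability is the categorical form of the shape theory of Blackadar and Dadarlat \cite{Bla,Dad}, which controls $*$-homomorphisms into inductive limits. Two cases are known.

\begin{thm}[\cite{BD}, \cite{Bun}]\label{thm:known}
The presentable stable $\infty$-category of $E$-theory is dualizable for $C^*$-algebras with an action of a countable discrete group, and for $C^*$-algebras over a locally compact Hausdorff space.
\end{thm}

Discrete groups and spaces are two extreme kinds of groupoids. Equivariant $E$-theory was developed for all locally compact groups in \cite{GHT} and for groupoids in \cite{Pop}, and Theorem~\ref{thm:known} leaves out Lie groups, $p$-adic groups, transformation groupoids and Lie groupoids. Its two proofs are also quite different. Bunke points out that the method for discrete groups does not carry over directly even to spaces, and he goes through an identification with $E$-valued sheaves instead. We settle the general case by one argument.

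\textit{From now on, $\G$ is a second countable, locally compact Hausdorff groupoid with unit space $X$ and a left Haar system $(\lambda^x)_{x\in X}$.} Let $\A$ be the category of separable $\G$-$C^*$-algebras. As in \cite{BD,Bun}, we take $e:\A\to\EG$ to be the universal homology theory on $\A$ (Definition~\ref{def:homology}). Put $S=C_0(0,1)$, let $\kg$ be the compact operators on $L^2\G\otimes\ell^2$, and write
\[
WB:=S^2\otimes B\otimes_X\kg .
\]
Square brackets denote equivariant homotopy classes of $*$-homomorphisms.

\begin{thm}[=Theorems~\ref{thm:shape}, \ref{thm:dual}, \ref{thm:milnor} and Corollary~\ref{cor:detect}]\label{thm:main}
\hfill
\begin{enumerate}
\item Every object of $\A$ has a shape system, whose connecting maps can be taken to be equivariantly semiprojective.
\item $\EG$ is dualizable.
\item For $A,B\in\A$, the spectrum $\map_{\EG}(eA,eB)$ is $2$-periodic. If $(P_n)$ is a shape system for $WA$, then for each $j\ge1$ there is an exact sequence
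\[
0\to{\varprojlim_n}^1\,[P_n,S^{j+1}\otimes WB]\to\pi_j\map_{\EG}(eA,eB)\to\varprojlim_n\,[P_n,S^j\otimes WB]\to0 .
\]
\item A morphism of $\A$ becomes invertible in $\EG$ if and only if every spectrum-valued homology theory inverts it.
\end{enumerate}
\end{thm}

Let us explain the obstacle to the usual construction of shape systems. In \cite{Bla} and \cite{BD}, one writes an algebra as a quotient of a free algebra on contractions and then softens the relations. Already for the circle group, there is no free equivariant $C^*$-algebra on one contraction. Such a generator would have to map to each function $z^n\in C(\mathbb T)$, and these have no common modulus of continuity under rotation. Universal equivariant algebras do exist among locally multiplicatively convex algebras \cite[Section 4]{DJ}, but $e$ has to be evaluated on $C^*$-algebras.

We therefore keep only the convolutions of the generators with functions in $C_c(\G)$. These are equicontinuous over all representations and generate an object $\Fr$ of $\A$. Every sequence of contractions in an algebra defines a morphism out of $\Fr$, although we have no converse. This is enough for the construction of shape systems, since only their connecting maps need a lifting property.

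To pass from shape systems to $\EG$, we use neither an asymptotic category nor sheaves. Instead we consider \emph{inverse} towers $\cdots\to Q_1\to Q_0$ of homotopically semiprojective maps. We show that each tower gives a homology theory with groups $\colim_n[Q_n,S^j\otimes WB]$. These theories play the role of stalks, and with them we exhibit $\EG$ as a retract of a category of spectral presheaves. For the trivial groupoid, the description of $E$-theory through shape systems in (3) goes back to \cite{Dad}; see also \cite{Car}. For countable groups, shape systems are in \cite{BD}, as is the non-equivariant case of (4). We work with the universal definition throughout and do not compare it with the groups of asymptotic morphisms in \cite{GHT,Pop}.

The article is arranged as follows. Section~2 fixes the definitions. Section~3 gives a criterion for a subalgebra of a product to carry an action and constructs $\Fr$. Shape systems are produced in Section~4. Section~5 proves continuity, excision and periodicity for the functors attached to towers. Section~6 proves dualizability and computes the morphism groups.

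\section{Equivariant $C^*$-algebras and their homology theories}

In this section, we recall groupoid actions and define $\EG$. All tensor products of $C^*$-algebras are maximal, and $\K=\K(\ell^2)$.

\subsection{Groupoid actions}

For a $C_0(X)$-algebra $A$ and $a\in A$, write $a(x)$ for the image of $a$ in the fibre $A_x$. The function $x\mapsto\|a(x)\|$ is upper semicontinuous, vanishes at infinity and has supremum $\|a\|$. For a continuous map $p:Z\to X$ of locally compact Hausdorff spaces, $p^*A=C_0(Z)\otimes_XA$ is a $C_0(Z)$-algebra with fibres $A_{p(z)}$. It is the closed span of the sections $h\otimes_pa:z\mapsto h(z)a(p(z))$. The range and source maps $r,s$ of $\G$ are open, because $\G$ has a Haar system.

\begin{defi}[\cite{LeG}]
A $\G$-$C^*$-algebra is a $C_0(X)$-algebra $A$ with a $C_0(\G)$-linear isomorphism $\alpha:s^*A\to r^*A$ whose fibres satisfy $\alpha_{gk}=\alpha_g\alpha_k$ for composable $g,k$. We let $\A$ be a small skeleton of the category of separable $\G$-$C^*$-algebras and $C_0(X)$-linear equivariant $*$-homomorphisms. An \emph{extension} is a short exact sequence in $\A$.
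\end{defi}

The functors $p^*$ are exact and commute with inductive limits and tensor products. Hence the following are formed in $\A$ on the underlying $C^*$-algebras: sequential colimits, kernels of surjections, pullbacks along surjections, and $N\otimes B$ for a separable $C^*$-algebra $N$. The functors $N\otimes-$, and $-\otimes_XD$ for $D\in\A$, preserve extensions and sequential colimits. See \cite{LeG,Pop} for these constructions.

A homotopy is a morphism into $C[0,1]\otimes B$. We give the set $\Hom(P,B)$ of morphisms the point-norm topology and the base point $0$. For a compact metrizable space $V$, continuous maps $V\to\Hom(P,B)$ are the same as morphisms $P\to C(V)\otimes B$.

\subsection{Stability and the universal homology theory}

Let $L^2\G$ be the Hilbert $C_0(X)$-module with fibres $L^2(r^{-1}(x),\lambda^x)$ and the left translation action. Set
\[
\mathcal H=L^2\G\otimes\ell^2,\qquad\kg=\K(\mathcal H),\qquad\hkg=\K(\mathcal H\oplus C_0(X)).
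\]
As in \cite{BD}, a morphism $f$ is a \emph{$\kg$-equivalence} if $f\otimes_X\id_{\kg}$ is a homotopy equivalence. The next lemma is the usual absorption argument.

\begin{lem}\label{lem:stable}
Let $\mathcal E,\mathcal E'$ be countably generated $\G$-equivariant Hilbert $C_0(X)$-modules, with $\mathcal E$ full. Then $B\otimes_X\K(\mathcal E)\to B\otimes_X\K(\mathcal E\oplus\mathcal E')$ is a $\kg$-equivalence for each $B\in\A$. In particular, so are the corner embeddings
\begin{equation}\label{eq:corners}
B\to\K\otimes B,\qquad B\to B\otimes_X\hkg\leftarrow B\otimes_X\kg .
\end{equation}
\end{lem}

\begin{proof}
The formula $\xi\otimes\eta\mapsto\big(g\mapsto\eta(g)\,g^{-1}\xi(r(g))\big)$ identifies $\mathcal E\otimes L^2\G$ with the module of $L^2$-sections of $s^*\mathcal E$, on which $\G$ acts by left translation alone. So $\mathcal E\otimes L^2\G$ depends only on the Hilbert module underlying $\mathcal E$. By \cite{MP}, a full countably generated module satisfies $\mathcal E\otimes\ell^2\cong C_0(X)\otimes\ell^2$. Thus $\mathcal E\otimes\mathcal H$ and $(\mathcal E\oplus\mathcal E')\otimes\mathcal H$ are both equivariantly isomorphic to $\mathcal H$. After tensoring with $\kg$, our map becomes $\id_B\otimes\operatorname{Ad}v$ for an adjointable equivariant isometry $v$ of $\mathcal H$.

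Identify $\ell^2$ with $L^2[0,1]$, and let $w_t$ be the rescaling isometry onto $L^2[0,t]$. Then $v_t=w_tvw_t^*+1-w_tw_t^*$ for $t>0$, together with $v_0=1$, is a strongly continuous path of equivariant isometries. So $\operatorname{Ad}v$ is homotopic to the identity.
\end{proof}

\begin{defi}\label{def:homology}
A functor $\Phi:\A\to\C$ into a presentable stable $\infty$-category is \emph{reduced} if $\Phi(0)\simeq0$, and \emph{continuous} if it preserves sequential colimits. It is a \emph{homology theory} if it is reduced and continuous, inverts $\kg$-equivalences (hence homotopy equivalences), and takes extensions to fibre sequences. We denote the universal homology theory by $e:\A\to\EG$. Thus composition with $e$ identifies colimit-preserving functors $\EG\to\C$ with homology theories $\A\to\C$.
\end{defi}

\begin{rem}
One obtains $\EG$ by localizing $\Fun(\A^{\mathrm{op}},\Sp)$ at the set of maps expressing these conditions, as in \cite{Bun}. For a countable group, this is the category of \cite{BD}, where it is shown that continuity may be replaced by preservation of countable sums.
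\end{rem}

The cone extension and \eqref{eq:corners} give a natural equivalence
\begin{equation}\label{eq:eW}
e\circ W\simeq\Sigma^{-2}e .
\end{equation}

\section{Universal algebras on smoothed generators}

Our universal algebras are defined by taking all equivariant representations at once. This is the recipe of \cite{Bla}, carried out for continuous group actions in \cite[Section 4]{DJ}. In this section, we show how to make the result an object of $\A$.

\subsection{Actions on subalgebras of products}

Let $(B_i)$ be a set-indexed family in $\A$, and let $\prod_iB_i$ be the $C^*$-algebra of bounded families. Let $F\subseteq\prod_iB_i$ be a separable $C^*$-subalgebra such that the closed span of $C_0(X)F$ is $F$. Then $F$ is a $C_0(X)$-algebra.

\begin{lem}\label{lem:inj}
If $p:Z\to X$ is continuous and open, then $p^*F\to\prod_ip^*B_i$ is injective.
\end{lem}

\begin{proof}
Let $\xi$ lie in the kernel, and fix $z_0\in Z$ and $\varepsilon>0$. Choose $a\in F$ with $a(p(z_0))=\xi(z_0)$. By upper semicontinuity, $\|\xi(z)-a(p(z))\|<\varepsilon$ on an open neighbourhood $U$ of $z_0$. Projecting to $B_i$ gives $\|a_i(x)\|<\varepsilon$ for all $i$ and all $x$ in the open set $p(U)$. Take $\chi\in C_c(p(U))$ with $0\le\chi\le1$ and $\chi(p(z_0))=1$. Then $\|\xi(z_0)\|\le\|\chi a\|=\sup_i\|\chi a_i\|\le\varepsilon$.
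\end{proof}

We may therefore view $s^*F$ and $r^*F$ as closed subalgebras of the corresponding products.

\begin{prop}\label{prop:criterion}
Suppose that $F$ is generated by elements $a=(a_i)$ such that
\begin{equation}\label{eq:equicont}
\big(\alpha(h\otimes_sa_i)\big)_i\in r^*F\qquad\text{for all }h\in C_c(\G).
\end{equation}
Then $F$ has an action for which all projections $F\to B_i$ are equivariant. A $*$-homomorphism from an object of $\A$ to $F$ is a morphism as soon as all its components are.
\end{prop}

\begin{proof}
The elements $h\otimes_sa$ generate $s^*F$, so the actions on the $B_i$ restrict to a $C_0(\G)$-linear $*$-homomorphism $\alpha:s^*F\to r^*F$. The identity $\alpha_{gk}=\alpha_g\alpha_k$ compares two maps into $p^*F$, where $p:\G^{(2)}\to X$ is the open map $(g,k)\mapsto r(g)$. They agree after projection to each $p^*B_i$, so they agree by Lemma~\ref{lem:inj}. Likewise, the restriction of $\alpha$ to the units is the identity of $F$. Thus each $\alpha_g$ is invertible, and $\alpha$ is an isomorphism. The last assertion follows from Lemma~\ref{lem:inj} for $p=r$.
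\end{proof}

\begin{cor}\label{cor:soft}
Let $A\in\A$, $J\subseteq A$ a subset and $\varepsilon>0$. There is a surjection $A\to A/(\|J\|\le\varepsilon)$ in $\A$ such that a morphism $\psi:A\to B$ factors through it if and only if $\|\psi(y)\|\le\varepsilon$ for all $y\in J$.
\end{cor}

\begin{proof}
Take the image of $A$ in the product over all such $\psi$. Condition \eqref{eq:equicont} holds because the family in question is the image of $\alpha(h\otimes_sa)\in r^*A$.
\end{proof}

\subsection{Smoothing}

For $B\in\A$, $b\in B$ and $f\in C_c(\G)$, put
\[
(f*b)(x)=\int f(k)\,\alpha_k(b(s(k)))\,d\lambda^x(k).
\]
This defines an element of $B$, as one sees by approximating $\alpha(f\otimes_sb)$ by sums of elementary tensors supported in a fixed compact set. It is linear and natural in $b$, and
\begin{equation}\label{eq:bound}
\|f*b\|\le\|b\|\,\sup_x\int|f|\,d\lambda^x .
\end{equation}

\begin{lem}\label{lem:approx}
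Each $b\in B$ lies in the closure of $\{f*b\mid f\in C_c(\G)\}$.
\end{lem}

\begin{proof}
Given $\varepsilon>0$, the set $L=\{x\mid\|b(x)\|\ge\varepsilon\}$ is compact, and
\[
U=\{g\mid\|\alpha_g(b(s(g)))-b(r(g))\|<\varepsilon\}
\]
is an open neighbourhood of $X$ in $\G$. Choose $f_0\ge0$ in $C_c(U)$ which is positive on $L$. The continuous function $\mu(x)=\int f_0\,d\lambda^x$ is at least some $c>0$ on $L$. Put $f=f_0/(\max(\mu,c)\circ r)$. Then $\int f\,d\lambda^x\le1$, with equality on $L$. Hence $\|f*b-b\|\le2\varepsilon$.
\end{proof}

Write $B_1^{\mathbb N}$ for the set of sequences in the closed unit ball of $B$.

\begin{thm}\label{thm:free}
There are $\Fr\in\A$ and morphisms $\ev_b:\Fr\to B$, for all $B\in\A$ and $b\in B_1^{\mathbb N}$, with the following properties.
\begin{enumerate}
\item $\varphi\circ\ev_b=\ev_{\varphi(b)}$ for every morphism $\varphi:B\to B'$.
\item The image of $\ev_b$ contains every $b_j$.
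\item For $y\in\Fr$ and $\varepsilon>0$, there are $d\in\mathbb N$ and $\delta>0$ such that $\|\ev_b(y)-\ev_{b'}(y)\|\le\varepsilon$ whenever $\|b_j-b'_j\|\le\delta$ for all $j\le d$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Fr\subseteq\prod_{(B,b)}B$ be generated by the elements $x_{f,j}=(f*b_j)_{(B,b)}$, where $f\in C_c(\G)$ and $j\in\mathbb N$. Let $\ev_b$ be the projections. The algebra $\Fr$ is separable by \eqref{eq:bound}. It is a $C_0(X)$-algebra because $\chi x_{f,j}=x_{(\chi\circ r)f,j}$.

We check \eqref{eq:equicont}. By left invariance of the Haar system,
\[
\alpha\big(h\otimes_s(f*b_j)\big)(g)=\int h(g)f(g^{-1}k)\,\alpha_k(b_j(s(k)))\,d\lambda^{r(g)}(k).
\]
The kernel $h(g)f(g^{-1}k)$ is continuous and compactly supported on the closed subset $\{r(g)=r(k)\}$ of $\G\times\G$. Extend it to an element of $C_c(\G\times\G)$. There is a compact set $L\subseteq\G$ such that, for each $\varepsilon>0$, this extension is uniformly within $\varepsilon$ of a finite sum $\sum_lh_l(g)f_l(k)$ with all $h_l,f_l\in C_c(\G)$ supported in $L$. Then
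\[
\Big\|\alpha\big(h\otimes_s(f*b_j)\big)-\sum_lh_l\otimes_r(f_l*b_j)\Big\|\le\varepsilon\sup_x\lambda^x(L).
\]
The bound does not depend on $(B,b)$. So \eqref{eq:equicont} holds, and $\Fr\in\A$ by Proposition~\ref{prop:criterion}.

Assertion (1) holds on generators, and (2) follows from Lemma~\ref{lem:approx}. The elements $y$ satisfying (3) for all $\varepsilon$ form a closed $*$-subalgebra, which contains the generators by \eqref{eq:bound}.
\end{proof}

\section{Shape systems and towers}

We now adapt Blackadar's softening of relations \cite{Bla} to the algebra $\Fr$.

\begin{defi}
A morphism $f:P\to A$ is \emph{h-semiprojective} if, for every sequential colimit $B=\colim_mB_m$ and every $\varphi:A\to B$, the composite $\varphi f$ is homotopic to a morphism factoring through some $B_m$. It is \emph{semiprojective} if $\varphi f$ itself factors through some $B_m$ whenever the maps $B_m\to B_{m+1}$ are surjective. A \emph{shape system} for $A$ is a sequence $P_0\to P_1\to\cdots$ of h-semiprojective morphisms with colimit $A$.
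\end{defi}

Composing an h-semiprojective morphism with any morphism, on either side, gives an h-semiprojective morphism.

\begin{thm}\label{thm:shape}
Every $A\in\A$ has a shape system whose connecting maps are also semiprojective.
\end{thm}

\begin{proof}
Let $a$ be a dense sequence in the unit ball of $A$. By Theorem~\ref{thm:free}, $\pi=\ev_a:\Fr\to A$ is surjective. Lift $a$ to $w\in\Fr_1^{\mathbb N}$ and put $\theta=\ev_w:\Fr\to\Fr$. Then $\pi\theta=\pi$. Choose a dense sequence $(y_l)$ in $\ker\pi$, and set
\[
J_n=\{\theta^i(y_l)\mid 0\le i,l\le n\}\subseteq\ker\pi,\qquad P_n=\Fr/(\|J_n\|\le2^{-n}).
\]
Since $\theta(J_n)\subseteq J_{n+1}$, the map $\theta$ induces $\theta_n:P_n\to P_{n+1}$, and $\pi$ induces compatible surjections $P_n\to A$. For $k\ge n,l$, the class of $y_l$ in $P_n$ maps to the class of $\theta^{k-n}(y_l)\in J_k$ in $P_k$, which has norm at most $2^{-k}$. So the kernel of $P_n\to A$ dies in the colimit, and $\colim_nP_n\cong A$.

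Now let $\varphi:P_{n+1}\to B=\colim_mB_m$, and let $b\in B_1^{\mathbb N}$ be the image of $w$. Then $\varphi\theta_n$ is induced by $\ev_b$, and $\|\ev_b(y)\|\le2^{-n-1}$ for $y\in J_n$. Choose $d,\delta$ as in Theorem~\ref{thm:free}(3) for all $y\in J_n$, with $\varepsilon=2^{-n-2}$. For some $m$, there is $c\in(B_m)_1^{\mathbb N}$ whose image $b'$ in $B$ satisfies $\|b_j-b'_j\|\le\delta$ for $j\le d$.

The paths $(1-t)b_j+tb'_j$ define a morphism $\Fr\to C[0,1]\otimes B$ under which each $y\in J_n$ has norm less than $2^{-n}$. It descends to a homotopy on $P_n$ from $\varphi\theta_n$ to the map induced by $\ev_{b'}$. Moreover, the norm of the image of $\ev_c(y)$ in $B_k$ decreases to $\|\ev_{b'}(y)\|<2^{-n}$. As $J_n$ is finite, $\Fr\xrightarrow{\ev_c}B_m\to B_k$ descends to $P_n$ for large $k$. Hence $\theta_n$ is h-semiprojective. If the system $(B_m)$ is surjective, we can take $b'=b$, so $\theta_n$ is semiprojective.
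\end{proof}

\begin{cor}\label{cor:factor}
Every h-semiprojective $f:P\to A$ is homotopic to a composite of two h-semiprojective morphisms.
\end{cor}

\begin{proof}
Take a shape system for $A$. Up to homotopy, $f$ factors as $P\to P_n\to P_{n+1}\to P_{n+2}\to A$. Split this composite at $P_{n+1}$.
\end{proof}

So these morphisms form an idempotent ideal in the homotopy category. The use of such ideals to study localizations is familiar from \cite{Kra,Efi}. We need only the following consequence.

\begin{defi}
A \emph{tower} $Q$ is a sequence $\cdots\to Q_2\to Q_1\to Q_0$ of h-semiprojective morphisms. The \emph{stalk} at $Q$ of a presheaf $\F$ on $\A$ is $\F_Q=\colim_n\F(Q_n)$.
\end{defi}

\begin{lem}\label{lem:stalks}
Let $\F$ be a homotopy invariant presheaf of abelian groups on $\A$, all of whose stalks vanish. Then $\F(f)=0$ for every h-semiprojective $f$.
\end{lem}

\begin{proof}
Let $f_0=f:P\to Q_0$. Using Corollary~\ref{cor:factor} repeatedly, write $f_n\simeq g_nf_{n+1}$ with $f_{n+1}:P\to Q_{n+1}$ and $g_n:Q_{n+1}\to Q_n$ h-semiprojective. The $g_n$ form a tower, so each $x\in\F(Q_0)$ dies in some $\F(Q_n)$. Since $f$ factors through $Q_n\to Q_0$ up to homotopy, $\F(f)(x)=0$.
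\end{proof}

\section{The homotopy functors of a tower}

Fix a tower $Q$ for this section. We study the functors
\[
H_Q(B)=\colim_n\Hom(Q_n,B),\qquad h_Q(B)=\pi_0H_Q(B),\qquad Y_Q(B)=H_Q(WB),
\]
where the colimit is taken in pointed anima. They are homotopy invariant, and $H_Q(S\otimes B)\simeq\Omega H_Q(B)$.

\subsection{Continuity}

\begin{prop}\label{prop:cont}
The functors $h_Q:\A\to\mathrm{Set}$ and $\Sigma^\infty H_Q:\A\to\Sp$ preserve sequential colimits.
\end{prop}

\begin{proof}
Let $B=\colim_mB_m$. The map $\colim_mh_Q(B_m)\to h_Q(B)$ is surjective because each $Q_{n+1}\to Q_n$ is h-semiprojective. For injectivity, suppose that $\varphi_0,\varphi_1:Q_n\to B_m$ become homotopic in $B$. For $m\le k\le\infty$, with $B_\infty=B$, put
\[
B_k^\sharp=\{(b_0,b_1,\gamma)\in B_m\oplus B_m\oplus C([0,1],B_k)\mid\gamma(i)\text{ is the image of }b_i\}.
\]
This is an extension of $B_m\oplus B_m$ by $S\otimes B_k$, so $B_\infty^\sharp=\colim_kB_k^\sharp$. The homotopy gives a morphism $Q_n\to B_\infty^\sharp$. Its restriction to $Q_{n+1}$ factors through some $B_k^\sharp$ with $k<\infty$, up to homotopy. Hence $\varphi_0$ and $\varphi_1$ agree in $h_Q(B_k)$.

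For a finite complex $V$, the set of free homotopy classes $V\to H_Q(B)$ is $h_Q(C(V)\otimes B)$. So $u:\colim_mH_Q(B_m)\to H_Q(B)$ is bijective on free homotopy classes from finite complexes. Such a map is clearly onto in homology. If a homology class carried by $v:V\to\colim_mH_Q(B_m)$ dies under $u$, then it dies in a finite complex $V'$ through which $uv$ factors. Lift $V'\to H_Q(B)$ along $u$, up to homotopy. The restriction of the lift to $V$ is homotopic to $v$, so the class was zero. Thus $u$ is a homology isomorphism, and $\Sigma^\infty u$ is an equivalence.
\end{proof}

\subsection{Excision}

Let $0\to I\to D\xrightarrow{q}D/I\to0$ be an extension. Its mapping cone is
\[
C_q=\{(d,\gamma)\in D\oplus C_0((0,1],D/I)\mid q(d)=\gamma(1)\},
\]
and we put $\iota:I\to C_q$, $\iota(i)=(i,0)$. We begin with the equivariant form of Arveson's quasicentral approximate units \cite{Arv}; compare \cite{LeG}.

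\begin{lem}\label{lem:unit}
There are $u_k\in I$ with $0\le u_k\le1$ such that, for all $i\in I$, $d\in D$ and $h\in C_0(\G)$,
\[
u_ki-i\to0,\qquad[u_k,d]\to0,\qquad\alpha(h\otimes_su_k)-h\otimes_ru_k\to0 .
\]
\end{lem}

\begin{proof}
For any approximate unit of $I$, these three expressions are bounded and tend to zero strictly in $I$, $I$ and $r^*I$, respectively. For the third, note that both terms tend strictly to the multiplier $h$. Hence they tend to zero weakly. By the Hahn--Banach theorem, a convex combination makes any finitely many of them small in norm. Separability finishes the proof.
\end{proof}

The next proof uses the Connes--Higson construction \cite{CH}, rewritten as a sequential colimit in $\A$.

\begin{prop}\label{prop:excision}
$h_Q(\iota):h_Q(I)\to h_Q(C_q)$ is a bijection.
\end{prop}

\begin{proof}
Consider the objects
\[
M=\{\omega\in C([0,1],C_q)\mid\omega(1)\in\iota(I)\},\qquad M_0=\{\omega\in M\mid\omega(0)=0\}
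\]
of $\A$. The map $\rho:C_0((0,1],D)\to C_q$, $\xi\mapsto(\xi(1),q\xi)$, is onto with kernel $S\otimes I$. Let $\tau$ be the coordinate on $(0,1]$. For $f\in C_0(0,1]$ and $d\in D$, define $\omega_k^{f,d}\in M$ by
\[
\omega_k^{f,d}(t)=\big(f(1-t+tu_k)\,d,\ f((1-t)\tau)\,q(d)\big).
\]
Note that $\omega_k^{f,d}(0)=\rho(f\otimes d)$. By quasicentrality, $f\otimes d\mapsto(\omega_k^{f,d})_k$ defines a $*$-homomorphism $C_0((0,1],D)\to\prod_kM/\bigoplus_kM$. For $d\in I$, the paths $\omega_k^{f,d}$ converge uniformly to the constant path $\iota(f(1)d)$. So we obtain
\[
\kappa:C_q\to\prod_kM\Big/\bigoplus_kM ,
\]
and $\kappa(\iota(i))$ is represented by the sequence of constant paths at $\iota(i)$.

Let $\Lambda_m\subseteq\prod_{k\ge m}M$ consist of the sequences $(\omega_k)$ for which $c=\omega_k(0)$ is independent of $k$ and $(\omega_k)$ represents $\kappa(c)$. The map $\pi_m:\Lambda_m\to C_q$, $(\omega_k)\mapsto c$, has kernel $\bigoplus_{k\ge m}M_0$. The algebra $\Lambda_m$ contains the sequences $\omega^d:=\omega^{\tau,d}$, which are given by
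\[
\omega_k^d(t)=(1-t)\rho(\tau\otimes d)+t\,\iota(u_kd).
\]
Their images generate $C_q$. Hence $\pi_m$ is onto, and $\Lambda_m$ is generated by $\bigoplus_{k\ge m}M_0$ and the $\omega^d$. In particular, it is a separable $C_0(X)$-algebra.

We check \eqref{eq:equicont}, which is clear on $\bigoplus M_0$. For $\eta\in r^*D$, put
\[
\omega_k^\eta(t)=(1-t)\rho(\tau\otimes\eta)+t\,\iota(u_k\eta),\qquad\text{where }(u_k\eta)(g)=u_k(r(g))\eta(g).
\]
Then $\|\omega_k^\eta\|\le\|\eta\|$. The sequence $\omega^\eta$ lies in $r^*\Lambda_m$ when $\eta$ is a sum of elementary tensors, and hence for all $\eta$. Now let $h\in C_c(\G)$ and $\eta=\alpha(h\otimes_sd)$, and choose $h'\in C_c(\G)$ with $h'h=h$. Then
\[
\alpha(h\otimes_s\omega_k^d)-\omega_k^\eta=t\,\iota\Big(\big(\alpha(h'\otimes_su_k)-h'\otimes_ru_k\big)\eta\Big).
\]
By Lemma~\ref{lem:unit}, this sequence lies in $\bigoplus r^*M_0\subseteq r^*\Lambda_m$. So $\Lambda_m\in\A$ by Proposition~\ref{prop:criterion}. Dropping coordinates gives a sequence with $\colim_m\Lambda_m\cong C_q$.

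Constant paths give compatible morphisms $\sigma_m:I\to\Lambda_m$ with $\pi_m\sigma_m=\iota$. Define $\nu_m:\Lambda_m\to I$ by $\iota\nu_m(\omega)=\omega_m(1)$. Then $\nu_m\sigma_m=\id_I$, and the coordinate $\omega_m$ is a homotopy from $\pi_m$ to $\iota\nu_m$.

We now apply Proposition~\ref{prop:cont}. Every class in $h_Q(C_q)$ comes from some $h_Q(\Lambda_m)$, and therefore from $h_Q(I)$. If two classes in $h_Q(I)$ agree in $h_Q(C_q)$, then their images under some $\sigma_m$ agree. Applying $\nu_m$ shows that they are equal.
\end{proof}

\subsection{Periodicity}

Let $0\to\K\to\Toe\xrightarrow{\sigma}S\to0$ be the reduced Toeplitz extension. We use the main step in Cuntz's proof of Bott periodicity.

\begin{thm}[{\cite[Section 4]{Cun}}]\label{thm:cuntz}
A functor from separable $C^*$-algebras to abelian groups vanishes on $\Toe$ if it is homotopy invariant, half-exact and inverts the corner embeddings $N\to\K\otimes N$.
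\end{thm}

\begin{cor}\label{cor:Y}
The functor $Y_Q$ inverts $\kg$-equivalences and takes extensions to fibre sequences of pointed anima. Moreover, $Y_Q(\Toe\otimes B)$ is contractible for all $B\in\A$.
\end{cor}

\begin{proof}
The functor $W$ turns $\kg$-equivalences into homotopy equivalences, and it preserves extensions and mapping cones. The space $\Hom(P,C_q)$ is the homotopy fibre of $\Hom(P,D)\to\Hom(P,D/I)$. Hence $Y_Q(C_q)$ is the fibre of $Y_Q(D)\to Y_Q(D/I)$. The map $Y_Q(\iota)$ is a loop map. It is bijective on each $\pi_j$ at the base point, by Proposition~\ref{prop:excision} applied to $\id_{S^j}\otimes Wq$. So it is an equivalence. For the last assertion, apply Theorem~\ref{thm:cuntz} to $N\mapsto\pi_jY_Q(N\otimes B)$ for $j\ge0$. These are abelian groups, since $Y_Q$ takes values in double loop spaces.
\end{proof}

\begin{const}\label{const:bott}
Let $\Phi$ be a functor from $\A$ to a pointed $\infty$-category with finite colimits. Call it \emph{admissible} if it vanishes on $0$, on $\Toe\otimes WB$ and on $C_0(0,1]\otimes WB$, for all $B$. An extension $I\to D\to D/I$ with $\Phi(D)\simeq0$ then gives a map $\Sigma\Phi(I)\to\Phi(D/I)$. So the corner embedding, the Toeplitz extension and the cone extension give
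\[
\beta_\Phi:\Sigma^2\Phi(WB)\to\Sigma^2\Phi(\K\otimes WB)\to\Sigma\Phi(S\otimes WB)\to\Phi(WB).
\]
This is natural in $B$ and $\Phi$. It is compatible with composing $\Phi$ with a functor that preserves finite colimits.
\end{const}

\begin{lem}\label{lem:bott}
\hfill
\begin{enumerate}
\item Every homology theory $\Phi$ is admissible, and $\beta_\Phi$ is an equivalence.
\item If $\Phi$ is $H_Q$ or $Y_Q$, then $\Phi$ is admissible, and the adjoint $\Phi(WB)\to\Omega^2\Phi(WB)$ of $\beta_\Phi$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
For admissibility in (1), apply Theorem~\ref{thm:cuntz} to $N\mapsto\pi_0\map(c,\Phi(N\otimes WB))$ for each object $c$ of the target. The three maps defining $\beta_\Phi$ are then equivalences by Lemma~\ref{lem:stable} and exactness. Assertion (2) follows from Corollary~\ref{cor:Y}, using $H_Q(N\otimes WB)\simeq Y_Q(N\otimes B)$.
\end{proof}

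\section{Dualizability of equivariant $E$-theory}

We now assemble the functors $Y_Q$ into a single homology theory with values in a compactly generated category.

\subsection{Spectral presheaves}

Let $\D\subseteq\Fun(\A^{\mathrm{op}},\Sp)$ consist of the reduced, homotopy invariant presheaves. It is closed under limits and colimits, and it contains
\[
TB:=\Sigma^\infty\Hom(-,B).
\]
The $n$-simplices in the singular complex of $\Hom(P,B)$ are the morphisms $P\to C(\Delta^n)\otimes B$. So $TB$ is the realization of the reduced representable presheaves of the algebras $C(\Delta^\bullet)\otimes B$. All structure maps between these algebras are homotopy equivalences. This has two consequences.
\begin{itemize}
\item We have $\map(TB,\F)\simeq\F(B)$ for $\F\in\D$. Hence the $TB$ are compact generators of $\D$.
\item Let $\Phi:\A\to\C$ be reduced and homotopy invariant, with $\C$ presentable and stable. Restrict its colimit-preserving extension to presheaves to a functor $\Phi_!:\D\to\C$. Then $\Phi_!T\simeq\Phi$, naturally in $\Phi$. Also $T_!\simeq\id_\D$, since by the first point the extension of $T$ is left adjoint to the inclusion of $\D$.
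\end{itemize}
Stalks preserve colimits, and $(TB)_Q\simeq\Sigma^\infty H_Q(B)$.

\begin{defi}
Let $\Sh\subseteq\D$ be the localizing subcategory generated by the objects $\colim_nTP_n$, where $(P_n)$ runs through all shape systems. Let $\Gamma:\D\to\Sh$ be right adjoint to the inclusion, and put $\hT=\Gamma T$.
\end{defi}

\begin{prop}\label{prop:S}
\hfill
\begin{enumerate}
\item If all stalks of $\F\in\D$ vanish, then $\map(\F',\F)\simeq0$ for all $\F'\in\Sh$. In particular, stalks detect equivalences in $\Sh$.
\item If $(P_n)$ is a shape system for $A$, then $\hT A\to TA$ identifies with $\colim_nTP_n\to TA$. It is an equivalence on all stalks.
\item $\hT$ is reduced, homotopy invariant, continuous and admissible.
\item If $\Phi$ is reduced, homotopy invariant and continuous, then $\Phi_!\hT\to\Phi_!T\simeq\Phi$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
For a shape system, $\map(\colim_nTP_n,\F)\simeq\lim_n\F(P_n)$. By Lemma~\ref{lem:stalks}, the transition maps are zero on homotopy groups, so this limit vanishes. This proves the first part of (1). If also $\F\in\Sh$, take $\F'=\F$ to get $\F\simeq0$.

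By Proposition~\ref{prop:cont}, the cofibre of $\colim_nTP_n\to TA$ has zero stalks. By (1), it is right orthogonal to $\Sh$, while the source lies in $\Sh$. This proves (2). Every $A$ has a shape system by Theorem~\ref{thm:shape}, so $(\hT A)_Q\simeq\Sigma^\infty H_Q(A)$ naturally. Assertion (3) can now be checked on stalks, where it follows from Proposition~\ref{prop:cont} and Lemma~\ref{lem:bott}. Finally, the map in (4) is $\colim_n\Phi(P_n)\to\Phi(A)$.
\end{proof}

\subsection{The retraction}

Using $\beta_{\hT}$, define $R:\A\to\Sh\subseteq\D$ by
\[
RB=\colim\big(\hT WB\to\Sigma^{-2}\hT WB\to\Sigma^{-4}\hT WB\to\cdots\big),
\]
and let $\eta:\hT W\to R$ be the map from the first term.

\begin{prop}\label{prop:R}
For every tower $Q$ and $k\ge0$, the $k$-th structure map of this colimit induces a natural equivalence
\begin{equation}\label{eq:omega}
Y_Q(B)\xrightarrow{\simeq}\Omega^\infty\Sigma^{2k}(RB)_Q .
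\end{equation}
The functor $R:\A\to\D$ is a homology theory.
\end{prop}

\begin{proof}
The stalk $(RB)_Q$ is the colimit of the spectra $\Sigma^{-2k}\Sigma^\infty Y_Q(B)$ along $\Sigma^\infty\beta_{H_Q}$. It is thus the spectrum associated with the prespectrum whose even spaces are all $Y_Q(B)$. By Lemma~\ref{lem:bott}(2), this prespectrum is an $\Omega$-spectrum, which gives \eqref{eq:omega}.

The functor $\hT W$ is reduced, continuous and inverts $\kg$-equivalences, so the same holds for $R$. As $R$ takes values in $\Sh$, exactness can be tested on stalks. A square of spectra is cartesian if it becomes so under every $\Omega^\infty\Sigma^{2k}$. So exactness follows from \eqref{eq:omega} and Corollary~\ref{cor:Y}.
\end{proof}

Recall from \cite[D.7.0.7 and D.7.3.1]{SAG} that, for a presentable stable $\infty$-category, the following are equivalent: it is dualizable; it is compactly assembled; it is a retract of a compactly generated one by colimit-preserving functors.

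\begin{thm}\label{thm:dual}
$\EG$ is a retract of $\D$ by colimit-preserving functors. In particular, it is dualizable.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:R}, $R\simeq\overline R\circ e$ for a colimit-preserving $\overline R:\EG\to\D$. By Proposition~\ref{prop:S}(4), $e_!RB$ is the colimit of the objects $\Sigma^{-2k}e(WB)$ along $\beta_e$. The latter is an equivalence by Lemma~\ref{lem:bott}(1), so $e_!\eta$ is an equivalence. With \eqref{eq:eW}, this gives
\[
e_!\circ\overline R\circ e\simeq e\circ W\simeq\Sigma^{-2}e .
\]
The universal property of $e$ yields $e_!\circ\Sigma^2\overline R\simeq\id_{\EG}$.
\end{proof}

\begin{cor}\label{cor:detect}
For a morphism $f$ of $\A$, the following are equivalent.
\begin{enumerate}
\item $e(f)$ is an equivalence.
\item Every homology theory $\A\to\Sp$ inverts $f$.
\item $\colim_n[Q_n,S^j\otimes Wf]$ is bijective for every tower $Q$ and every $j\ge0$.
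\end{enumerate}
\end{cor}

\begin{proof}
Universality gives (1)$\Rightarrow$(2). The functors $B\mapsto(RB)_Q$ are homology theories, so (2)$\Rightarrow$(3) by \eqref{eq:omega}. If (3) holds, then every $Y_Q(f)$ is an equivalence. By \eqref{eq:omega} and Proposition~\ref{prop:S}(1), so is $R(f)$, and hence so is $e(f)\simeq\Sigma^2e_!R(f)$.
\end{proof}

\subsection{Comparison with homotopy classes of $*$-homomorphisms}

It remains to compute the morphism groups of $\EG$. The retraction makes them direct summands of morphism groups in $\D$, and we first show that the complement is zero.

\begin{lem}\label{lem:ff}
For $A,B\in\A$, the functor $e_!$ induces an equivalence
\[
\map_\D(\hT WA,RB)\xrightarrow{\simeq}\map_{\EG}(eWA,eWB)\simeq\map_{\EG}(eA,eB).
\]
\end{lem}

\begin{proof}
The map is onto on homotopy groups because $e_!\overline R\simeq\Sigma^{-2}$ and $e_!\eta_A$ is an equivalence. For injectivity, let $\Sh_W\subseteq\Sh$ be the localizing subcategory generated by all $\hT WD$ with $D\in\A$. It contains $\hT WA$ and $RB$. We prove two statements.

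\begin{itemize}
\item \textit{On $\Sh_W$, the functor $(\hT W)_!$ is equivalent to the identity.}
\end{itemize}
For $D\in\A$, put $D'=D\otimes_X\kg$, and let $C_\sigma$ be the mapping cone of $\sigma:\Toe\to S$. There is a natural zigzag
\[
WD=S^2\otimes D'\to C_\sigma\otimes D'\leftarrow\K\otimes D'\leftarrow D'\to D\otimes_X\hkg\leftarrow D
\]
between functors that preserve $0$, homotopies and sequential colimits. The first two maps are inclusions of ideals, with quotients $\Toe\otimes D'$ and a cone, respectively. The other three are $\kg$-equivalences. By Corollary~\ref{cor:Y}, every $Y_Q$ inverts all five.

The zigzag commutes with $W$ up to natural isomorphism. So when we evaluate it on $WD$, it is inverted by every $H_Q$, and hence by $\hT$. By Proposition~\ref{prop:S}(4), the induced zigzag from $(\hT W)_!$ to $\hT_!$ consists of equivalences on the objects $\hT WD$, and therefore on $\Sh_W$. Finally, $\hT_!\F\to T_!\F\simeq\F$ is an equivalence on stalks and has source in $\Sh$. It is thus an equivalence for $\F\in\Sh$.

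\begin{itemize}
\item \textit{The map $\eta_!:(\hT W)_!(RB)\to R_!(RB)$ is an equivalence.}
\end{itemize}
Both objects lie in $\Sh$. By Proposition~\ref{prop:S}(4), the stalk of this map at $Q$ is
\[
\colim_k\Sigma^{-2k}\Sigma^\infty Y_Q(WB)\to\colim_k\Sigma^{-2k}(RWB)_Q ,
\]
with transition maps given by $\beta_{Y_Q}$ and $\beta_R$. By Lemma~\ref{lem:bott}, the left side comes from an $\Omega$-spectrum, and the transition maps on the right are equivalences. After applying $\Omega^\infty\Sigma^{2k}$, the map therefore becomes $Y_Q(WB)\to\Omega^\infty(RWB)_Q$. This is an equivalence by \eqref{eq:omega}.

Now let $x:\Sigma^j\hT WA\to RB$ satisfy $e_!(x)=0$. Since $R_!\simeq\overline Re_!$, we have $\eta_!\circ(\hT W)_!(x)=R_!(x)\circ\eta_!=0$. The second statement gives $(\hT W)_!(x)=0$, and the first gives $x=0$.
\end{proof}

\begin{thm}\label{thm:milnor}
Let $A,B\in\A$, and let $(P_n)$ be a shape system for $WA$. Then $\map_{\EG}(eA,eB)$ is $2$-periodic, and for $j\ge1$ there is an exact sequence
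\[
0\to{\varprojlim_n}^1\,[P_n,S^{j+1}\otimes WB]\to\pi_j\map_{\EG}(eA,eB)\to\varprojlim_n\,[P_n,S^j\otimes WB]\to0 .
\]
\end{thm}

\begin{proof}
Periodicity follows from the equivalence $\beta_e$ and \eqref{eq:eW}. Let $R^+$ be the pushout of $RB\leftarrow\hT WB\to TWB$ in $\D$. The cofibre of $RB\to R^+$ has zero stalks. Lemma~\ref{lem:ff} and Proposition~\ref{prop:S}(1),(2) give
\[
\map_{\EG}(eA,eB)\simeq\map_\D(\hT WA,R^+)\simeq\lim_nR^+(P_n).
\]
For $j\ge1$, the map $TWB\to R^+$ induces a map
\[
[-,S^j\otimes WB]=\pi_j\Hom(-,WB)\to\pi_jR^+
\]
of homotopy invariant presheaves of abelian groups. It is an isomorphism on stalks by \eqref{eq:omega}. By Lemma~\ref{lem:stalks}, its kernel and cokernel, evaluated on $(P_n)$, are inverse systems with zero transition maps. Hence it induces isomorphisms on $\varprojlim$ and $\varprojlim^1$. The Milnor sequence for $\lim_nR^+(P_n)$ is then the stated sequence.
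\end{proof}

\begin{thebibliography}{GHT}

\bibitem[Arv]{Arv} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977), 329--355.

\bibitem[Bla]{Bla} B. Blackadar, \emph{Shape theory for $C^*$-algebras}, Math. Scand. 56 (1985), 249--275.

\bibitem[Bun]{Bun} U. Bunke, \emph{$E$-theory of $X$-$C^*$-algebras and functor formalisms}, arXiv:2605.19863.

\bibitem[BD]{BD} U. Bunke and B. D\"unzinger, \emph{$E$-theory is compactly assembled}, arXiv:2402.18228.

\bibitem[Car]{Car} J. R. Carri\'on, \emph{A Milnor exact sequence for $E$-theory}, arXiv:2608.06496.

\bibitem[CH]{CH} A. Connes and N. Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math. 311 (1990), 101--106.

\bibitem[Cun]{Cun} J. Cuntz, \emph{$K$-theory and $C^*$-algebras}, in: Algebraic $K$-theory, number theory, geometry and analysis, Lecture Notes in Math. 1046, Springer, 1984, 55--79.

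\bibitem[Dad]{Dad} M. Dadarlat, \emph{Shape theory and asymptotic morphisms for $C^*$-algebras}, Duke Math. J. 73 (1994), 687--711.

\bibitem[DJ]{DJ} A. Datta and M. Joachim, \emph{Equivariant KK-theory and model categories}, arXiv preprint, 2025.

\bibitem[Efi]{Efi} A. I. Efimov, \emph{$K$-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem[GHT]{GHT} E. Guentner, N. Higson and J. Trout, \emph{Equivariant $E$-theory for $C^*$-algebras}, Mem. Amer. Math. Soc. 148 (2000), no. 703.

\bibitem[Kra]{Kra} H. Krause, \emph{Cohomological quotients and smashing localizations}, Amer. J. Math. 127 (2005), 1191--1246.

\bibitem[LeG]{LeG} P.-Y. Le Gall, \emph{Th\'eorie de Kasparov \'equivariante et groupo\"{\i}des I}, $K$-Theory 16 (1999), 361--390.

\bibitem[SAG]{SAG} J. Lurie, \emph{Spectral Algebraic Geometry}, book draft, 2018.

\bibitem[MP]{MP} J. A. Mingo and W. J. Phillips, \emph{Equivariant triviality theorems for Hilbert $C^*$-modules}, Proc. Amer. Math. Soc. 91 (1984), 225--230.

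\bibitem[MN]{MN} D. Mukherjee and T. Nikolaus, \emph{Dualisable categories in noncommutative geometry}, arXiv:2609.28433.

\bibitem[Pop]{Pop} R. Popescu, \emph{Equivariant $E$-theory for groupoids acting on $C^*$-algebras}, J. Funct. Anal. 209 (2004), 247--292.

\end{thebibliography}
\end{document}
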